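\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}_d}
\newcommand{\fs}{\mathfrak{s}_d}
\newcommand{\fr}{\mathfrak{r}_d}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the upper tail in the frog model]{A short proof of the upper tail large deviation for the frog model on $\Z^d$ with $d\geq 2$}
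\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can, Kubota and Nakajima recently determined the probability that the frog model on $\Z^d$, $d\ge2$, reaches a site at distance $n$ with a delay of $\xi n$. Its logarithm is asymptotic to $-\pi\xi n/\log n$ when $d=2$, and to $-\mathfrak g_d\xi n$ when $d\ge3$, where $\mathfrak g_d$ is the escape probability of simple random walk. We give a short proof of their theorem, which treats all dimensions and directions together. The main observation is that the hitting relation between the frogs and the sites of a box is an expander, except with probability exponentially small in the volume of the box. Applied to dyadic boxes, this one estimate controls the infection near its source, along its route and near its target.
\end{abstract}

\maketitle

\section{Introduction}

When an infection, a rumour or a flame moves through a medium at rest, every part of the medium that it reaches becomes a new source. The frog model is a lattice version of this autocatalytic mechanism $X+Y\to2X$. A particle sleeps at each site until another particle visits it, and from then on it performs a random walk. Alves, Machado and Popov \cite{AMP} showed that the visited region expands at linear speed and has a deterministic limit shape. For the variant in which the uninfected particles also move, see Kesten and Sidoravicius \cite{KS}.

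Our subject is the probability that the front is late by a time proportional to the distance it travels. On the line, B\'erard and Ram\'{\i}rez \cite{BR} found stretched exponential decay, and Can, Kubota and Nakajima \cite{CKN1} obtained the exact asymptotics, which have speed $\sqrt n$. In dimensions $d\ge2$, Kubota \cite{Kub} proved a stretched exponential upper bound, and the problem was recently settled by Can, Kubota and Nakajima \cite{CKN}. Their proof is long, and it is the only one of which we are aware. The purpose of this paper is to give a short one.

\subsection{Model and main result}

Let $d\ge2$, and let $(S^x_i)_{i\ge0}$, $x\in\Z^d$, be independent discrete time simple random walks with $S^x_0=x$. We call $S^x$ the frog at $x$. For $x,z\in\Z^d$ put $t(x,z)=\inf\{i\ge0:S^x_i=z\}$ and
\[
\T(x,z)=\inf\Big\{\sum_{i=0}^{j-1}t(x_i,x_{i+1}):\ j\ge1,\ x_0=x,\ x_j=z,\ x_1,\dots,x_{j-1}\in\Z^d\Big\}.
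\]
This is the time at which $z$ is first visited if only the frog at $x$ is awake at time $0$. It satisfies the triangle inequality. The shape theorem \cite[Theorem~1.1]{AMP} (see also \cite[Proposition~1.1]{Kub}) provides a norm $\mu(\cdot)$ on $\R^d$ such that
\begin{equation}\label{shape}
\lim_{|x|\to\infty}\frac{\T(0,x)-\mu(x)}{|x|}=0\qquad\text{almost surely.}
\end{equation}
Write $\fg=\pp(S^0_i\ne0\text{ for all }i\ge1)$, and set
\[
\fs(n)=\begin{cases}n/\log n,&d=2,\\ n,&d\ge3,\end{cases}
\qquad\qquad
\fr=\begin{cases}\pi,&d=2,\\ \fg,&d\ge3.\end{cases}
\]

\begin{theo}[Can, Kubota and Nakajima \cite{CKN}]\label{main}
For every $d\ge2$, every Euclidean unit vector $v\in\R^d$ and every $\xi>0$,
\[
\lim_{n\to\infty}\frac{-1}{\fs(n)}\log\pp\big(\T(0,\lfloor nv\rfloor)\ge(\mu(v)+\xi)n\big)=\fr\,\xi .
\]
\end{theo}

Two results about the frog model enter our proof: the shape theorem \eqref{shape}, and the rough tail bound \eqref{tail} below, which also goes back to \cite{AMP}. No result of \cite{CKN} is used.

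\subsection{Discussion and related results}

\subsubsection{Relation with the original proof}
We keep the picture developed in \cite{CKN}. The journey has three stages, and the cheapest way to be late is for the frogs around the target to miss it. Our lower bound follows the strategy of that paper. We also take from it the ideas of following the early population through successive multiplications, of using local times to bound the confinement of the first frogs, of charging each bad region the square of its size, and of trying many disjoint parallel routes, a device it attributes to Kesten \cite{Kes}.

Most of the work in \cite{CKN} goes into two tail estimates for point-to-point passage times that may use only the frogs of a given box. The first rests on a spatially confined exploration process and on sharp bounds for the range of a walk outside an arbitrary set. The second rests on a comparison with Bernoulli percolation, chemical distance estimates and a covering process. We need neither estimate, and none of these tools appears below. The numerical bound on the return probability used in \cite{CKN} is not needed either.

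\subsubsection{Main ingredients of the proof}
Let $y$ be the target. To a box $Q$ we attach a fixed quantile $\Phi(Q)$ of the values $\T(x,y)$, $x\in Q$. A quantile is much more stable than the value at a single site. If $Q$ has side $\ell$, a union bound shows that \emph{every} set of a given small density near $Q$ is hit within time $\ell^2$ by a larger density of the frogs of $Q$, except with probability $e^{-c|Q|}$. In that case $\Phi(Q)$ exceeds by at most $\ell^2$ the value of $\Phi$ at the neighbours, the children and the parent of $Q$ in the dyadic hierarchy.

This property depends only on the frogs of $Q$. Two dyadic boxes are nested or disjoint, so one product formula bounds the volume of the boxes where it fails. The rest follows quickly. The growing infection cannot stay inside the bad boxes, and from any site outside them we can climb to a scale at which all boxes are good. Along the route we pass each bad box by way of its ancestors. At the target we iterate the expansion, starting from the frogs that hit $y$.

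\subsubsection{Related results}
Several of our tools are familiar. The union bound is the classical first moment proof that random graphs expand \cite{Pin}. Bounding a hitting probability by a ratio of Green functions is standard, and is used for frogs in \cite{AMP}. Block arguments in which an active fraction of one box wakes the adjacent boxes appear in \cite{ARHS}; see also \cite{BFHM} for frogs on tori. Detours around bad blocks are a basic method for the chemical distance \cite{AP,DN}, and the selection of maximal dyadic boxes is that of Calder\'on and Zygmund. The link between the survival of a fixed target and the expected range of a walk is well known in the theory of moving traps \cite{DGRS}.

\subsection{Organization of the paper and notation}

Section~\ref{sec:pre} states three propositions and lists the known estimates that we use. Section~\ref{sec:low} proves the lower bound on the probability in Theorem~\ref{main}, and Section~\ref{sec:up} deduces the upper bound from the propositions. Their proofs are completed in Sections~\ref{sec:growth} and~\ref{sec:ren}.

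\medskip
\noindent\textbf{Notation.} We fix $v$ and write $\mu=\mu(v)$ and $y=\lfloor nv\rfloor$, with the floor taken coordinatewise. The integer $n$ is always large. Let $\Lambda(x,R)=\{z\in\Z^d:|z-x|_\infty\le R\}$ and $\Lambda(R)=\Lambda(0,R)$. We write $S=S^0$, and
\[
\kR_u=\{S_i:0\le i\le u\},\qquad \B_u=\{x\in\Z^d:\T(0,x)\le u\}.
\]
The set $\B_u$ is connected in the nearest-neighbour sense and contains $0$. Positive constants $c,C$ depend only on $d$ and may change from line to line. All $o(\cdot)$ terms are deterministic.

An event $\kE_n$ is \emph{negligible} if $-\log\pp(\kE_n)/\fs(n)\to\infty$. A union of polynomially many uniformly negligible events is negligible.

\section{Preliminaries}\label{sec:pre}

\subsection{Organization of the proof and key propositions}

Let $[a]_2$ denote the largest power of two not exceeding $a$. We use the parameters
\[
\omega=\log\log n,\qquad k=[\omega\,\fs(n)]_2,\qquad m=\frac{\fs(n)}{\omega},\qquad\rho=\sqrt{\omega n},
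\]
together with $K=[\log n]_2$ if $d\ge3$, and $K=1$ if $d=2$. The delays at the two ends of the journey are measured by
\[
\sigma_j=\inf\{u:|\B_u|\ge j\},\qquad\tau=\inf\{u:N_u\ge m\},
\]
where $N_u=|\{z\in\Lambda(y,\rho):t(z,y)\le u\}|$. There is one proposition for each stage.

\begin{prop}[Growth near the origin]\label{p:start}
For fixed $a\ge0$ and $\e>0$:
\begin{itemize}
\item[(i)] $\pp(\sigma_K\ge an)\le\exp\big(-(\fr a-o(1))\fs(n)\big)$;
\item[(ii)] the event $\{\sigma_k-\sigma_K>\e n\}$ is negligible.
\end{itemize}
\end{prop}

\begin{prop}[Transport]\label{p:bulk}
Fix $\e\in(0,1/(4d))$. Outside a negligible event, every connected set $U\subset\Lambda(2\e n)$ with $0\in U$ and $|U|\ge k$ contains a site $x$ such that
\[
\T(x,y)\le(\mu+C\e)n+\tau .
\]
\end{prop}

\begin{prop}[Hitting the target]\label{p:end}
For fixed $a\ge0$,
\[
\pp(\tau\ge an)\le\exp\big(-(\fr a-o(1))\fs(n)\big).
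\]
\end{prop}

\subsection{Prior estimates}

By \cite[Proposition~2.4]{Kub} (see also \cite[Section~4]{AMP}), there are an integer $A\ge1$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{tail}
\pp(\T(0,x)\ge u)\le A\exp(-u^\alpha/A)\qquad\text{for all }x\in\Z^d\text{ and }u\ge A|x|_\infty .
\end{equation}
In particular all passage times are almost surely finite. Since frogs move at unit speed, the event $\{\T(x,z)\le u\}$ and the variable $\T(x,z)\wedge u$ depend only on the frogs of $\Lambda(x,u)$.

The local central limit theorem \cite[Chapter~2]{LL} gives
\begin{equation}\label{lclt}
\pp(S_i=z)\le Ci^{-d/2},\qquad\qquad\pp(S_i=z)+\pp(S_{i+1}=z)\ge ci^{-d/2}.
\end{equation}
The first bound holds for all $z$ and $i\ge1$, the second for large $i$ and $|z|_\infty\le4\sqrt i$. Dvoretzky and Erd\H{o}s \cite{DE} proved that
\begin{equation}\label{range}
\E|\kR_u|=(\fr+o(1))\fs(u)\qquad\text{as }u\to\infty.
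\end{equation}
Azuma's maximal inequality and the strong Markov property at the exit time of $\Lambda(R)$ give
\begin{equation}\label{exit}
\pp(\kR_u\not\subset\Lambda(R))\le2d\,e^{-R^2/2u},\qquad
\E|\kR_u\setminus\Lambda(R)|\le2d\,e^{-R^2/2u}\,\E|\kR_u| .
\end{equation}
If $N$ is a sum of independent Bernoulli variables and $\lambda>0$, then Markov's inequality for $e^{-\lambda N}$ gives
\begin{equation}\label{chern}
\pp(N\le a)\le\exp\big(\lambda a-(1-e^{-\lambda})\E N\big).
\end{equation}
Finally, at most $(2d)^{2j}$ connected subsets of $\Z^d$ have $j$ elements and contain $0$.

\section{Lower bound on the large deviation probability}\label{sec:low}

\begin{lem}\label{l:avoid}
As $u\to\infty$, $\ \pp\big(t(z,0)>u\text{ for all }z\ne0\big)\ge\exp\big(-(\fr+o(1))\fs(u)\big)$.
\end{lem}

\subsection{Proof of the lower bound assuming Lemma~\ref{l:avoid}}

Fix $\e>0$, let $W=\Lambda(y,n^{2/3})$, and consider
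\begin{align*}
\kE_1&=\{\T(0,z)\ge(\mu-\e)n\text{ for all }z\in W\},\\
\kE_2&=\{t(z,y)>(\mu+\xi)n\text{ for all }z\notin W\},\\
\kE_3&=\{t(z,y)>(\xi+\e)n\text{ for all }z\in W\setminus\{y\}\}.
\end{align*}
On their intersection, $\T(0,y)=\inf_{z\ne y}\{\T(0,z)+t(z,y)\}\ge(\mu+\xi)n$. We have $\pp(\kE_1)\to1$ by \eqref{shape}, and $\pp(\kE_2^c)\le\E|\kR_{(\mu+\xi)n}\setminus\Lambda(n^{2/3})|\to0$ by \eqref{exit}. A chain from $0$ to $W$ can be stopped at its first site in $W$, so $\kE_1\cap\kE_2$ depends only on the frogs outside $W$. It is therefore independent of $\kE_3$, and Lemma~\ref{l:avoid} yields
\[
\pp\big(\T(0,y)\ge(\mu+\xi)n\big)\ge\tfrac12\pp(\kE_3)\ge\exp\big(-(\fr(\xi+\e)+o(1))\fs(n)\big).
\]
Since $\e$ is arbitrary, the lower bound follows.\qed

\subsection{The avoidance probability: Proof of Lemma~\ref{l:avoid}}

We may take $u$ to be an integer. By symmetry, the probability equals $\prod_{z\ne0}(1-p_z)$ with $p_z=\pp(z\in\kR_u)$, and $\sum_zp_z=\E|\kR_u|$. Put $R=u^{1/d}(\log u)^{-3/2}$.

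A given coordinate of $S$ stays nonnegative for $u$ steps with probability at least $cu^{-1/2}$. Hence $1-p_z\ge cu^{-1/2}$ for every $z\ne0$. As $|\Lambda(R)|\le Cu(\log u)^{-3}$, the factors with $z\in\Lambda(R)$ have product $e^{-o(\fs(u))}$.

Let $z\notin\Lambda(R)$ and $u_0=\lceil R^2/\log u\rceil$. The strong Markov property at $t(0,z)$ gives
\[
p_z\le\pp(\kR_{u_0}\not\subset\Lambda(R))+\frac{\sum_{i=u_0}^{2u}\pp(S_i=z)}{\sum_{i=0}^{u}\pp(S_i=0)} .
\]
The first term tends to $0$ by \eqref{exit}. By \eqref{lclt}, the second is at most $Cu_0^{-1/2}$ if $d\ge3$, and at most $C\log\log u/\log u$ if $d=2$. Thus $p_z\to0$ uniformly in $z\notin\Lambda(R)$, and the remaining factors have product at least $\exp(-(1+o(1))\E|\kR_u|)$. Now apply \eqref{range}.\qed

\section{Upper bound on the large deviation probability}\label{sec:up}

\subsection{Hitting the target: Proof of Proposition~\ref{p:end}}

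Let $a>0$ and $u=\lceil an\rceil-1$. The variable $N_u$ is a sum of independent Bernoulli variables. Since $\rho^2/u\to\infty$, \eqref{range} and \eqref{exit} show that
\[
\E N_u=\E|\kR_u\cap\Lambda(\rho)|=(\fr a+o(1))\fs(n).
\]
Apply \eqref{chern} to $\pp(\tau\ge an)\le\pp(N_u\le m)$ with $\lambda=\sqrt\omega$. As $\lambda\to\infty$ and $\lambda m=o(\fs(n))$, the claim follows.\qed

\subsection{Proof of the upper bound assuming Propositions~\ref{p:start} and~\ref{p:bulk}}

Before time $\sigma_K$ the connected set $\B_u$ has fewer than $K$ sites, and in one step it can only gain neighbouring sites. Hence $\B_{\sigma_K}\subset\Lambda(K)$, and $\sigma_K$ is a function of the frogs of $\Lambda(K)$. As $\tau$ is a function of the frogs of $\Lambda(y,\rho)$, the two are independent.

Fix a small $\e>0$. Outside a negligible event, $\sigma_k\le\sigma_K+\e n$, and then $\B_{\sigma_k}\subset\Lambda(K+\e n)\subset\Lambda(2\e n)$. Proposition~\ref{p:bulk} with $U=\B_{\sigma_k}$ and the triangle inequality show that, outside a negligible event,
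\begin{equation}\label{key}
\T(0,y)\le\sigma_K+(\mu+C\e)n+\tau .
\end{equation}
Put $a=\xi-C\e>0$. For any fixed integer $M\ge1$, Propositions~\ref{p:start}(i) and~\ref{p:end} give
\begin{align}
\pp(\sigma_K+\tau\ge an)&\le\sum_{i=0}^{M-1}\pp\Big(\sigma_K\ge\frac{i}{M}\,an\Big)\,\pp\Big(\tau\ge\frac{M-1-i}{M}\,an\Big)\label{split}\\
&\le\exp\big(-(\fr a(1-1/M)-o(1))\fs(n)\big).\notag
\end{align}
Letting $n\to\infty$, then $M\to\infty$ and $\e\to0$, we obtain the upper bound in Theorem~\ref{main}.\qed

\begin{rem}
The argument also shows that the delay occurs at the target: for $0<\eta<\xi$,
\[
\pp\big(\tau<(\xi-\eta)n\ \big|\ \T(0,y)\ge(\mu+\xi)n\big)\to0 .
\]
Indeed, under \eqref{key} the two events together force $\sigma_K\ge(\eta-C\e)n$. For $d=2$ and small $\e$ this is impossible, since $\sigma_1=0$. For $d\ge3$, only the terms of \eqref{split} with $(i+1)a/M\ge\eta-C\e$ are needed. By \eqref{conf} below, $\sigma_K$ has tail rate at least $-\log(1-\fg)>\fg$. So for small $\e$ and large $M$ these terms decay at a rate strictly larger than $\fg\xi$.
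\end{rem}

\section{Growth near the origin: Proof of Proposition~\ref{p:start}}\label{sec:growth}

Let $(\kF_u)$ be the natural filtration of the process started from the frog at $0$. At time $u$ there are $|\B_u|$ active frogs, all located in $\B_u$. After a stopping time such as $\sigma_j$, they continue as independent simple random walks.

\subsection{The first frogs: Proof of (i)}

For $d=2$ we have $\sigma_K=0$, so let $d\ge3$. Suppose that $\sigma_{j+1}-\sigma_j\ge u$ for an integer $u\ge1$. Then $|\B_{\sigma_j}|=j$, and each of the $j$ active frogs lies in $\B_{\sigma_j}$ at the $u$ times $\sigma_j,\dots,\sigma_j+u-1$. Each of them therefore visits some site of this set at least $u/j$ times. A walk visits a given site that often with probability at most $(1-\fg)^{u/j-1}$. Hence
\[
\pp(\sigma_{j+1}-\sigma_j\ge u\mid\kF_{\sigma_j})\le\big(j(1-\fg)^{u/j-1}\big)^j=\Big(\frac{j}{1-\fg}\Big)^j(1-\fg)^u,
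\]
and this also holds for $u=0$. If $\sigma_K\ge u$, there are integers $u_j\ge0$ with $\sum_{j=1}^{K-1}u_j=u$ and $\sigma_{j+1}-\sigma_j\ge u_j$. Summing over them and conditioning successively,
\begin{equation}\label{conf}
\pp(\sigma_K\ge u)\le(u+1)^K(CK)^{K^2}(1-\fg)^u .
\end{equation}
For $u=\lceil an\rceil$ the prefactor is $e^{o(n)}$, and $1-\fg\le e^{-\fg}$.\qed

\subsection{Doubling the population: Proof of (ii)}

Let $U$ be a set of $2j$ sites. By \eqref{lclt}, a walk from any starting point lies in $U$ at time $\lceil Cj^{2/d}\rceil$ with probability at most $1/e$, if $C$ is large. By the Markov property, it stays in $U$ for $u$ steps with probability at most $\exp(1-2c_1uj^{-2/d})$, where $c_1=c_1(d)\in(0,1)$.

Choose $j$ of the frogs that are active at time $\sigma_j$. If $\sigma_{2j}-\sigma_j>u$, they all spend the next $u$ steps in $\B_{\sigma_j+u}$, which lies in some connected set $U\ni0$ of size $2j$. A union bound over $U$ gives
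\[
\pp(\sigma_{2j}-\sigma_j>u\mid\kF_{\sigma_j})\le\exp\big(Cj-2c_1uj^{1-2/d}\big).
\]
Put $\lambda=c_1K^{1-2/d}$. For $j\ge K$ we have $c_1\le\lambda\le c_1j^{1-2/d}\le j$, and so
\[
\E\big[e^{\lambda(\sigma_{2j}-\sigma_j)}\mid\kF_{\sigma_j}\big]\le1+\sum_{u\ge0}e^{\lambda(u+1)}e^{Cj-2\lambda u}\le e^{C'j},
\]
with $C'=C'(d)$. Multiplying over $j=K,2K,\dots,k/2$, we get
\[
\pp(\sigma_k-\sigma_K>\e n)\le\exp(C'k-\lambda\e n).
\]
If $d=2$, then $\lambda=c_1$ and $k=o(n)$. If $d\ge3$, then $\lambda\ge c(\log n)^{1/3}$ and $k\le n\log\log n$. In both cases the event is negligible.\qed

\section{Dyadic renormalization: Proof of Proposition~\ref{p:bulk}}\label{sec:ren}

From now on, a \emph{box} of side $\ell$ is a set $Q=\ell z+\{0,\dots,\ell-1\}^d$, where $z\in\Z^d$ and $\ell$ is a power of two. Let $Q^*$ be the concentric cube of side $3\ell$, and let $Q_\ell(x)$ be the box of side $\ell$ containing $x$.

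\subsection{Expanding boxes}

Put $\theta=1-1/(2d)$. We call a box $Q$ of side $\ell$ \emph{$\beta$-expanding} if every set $Z\subset Q^*$ with $|Z|\ge\beta|Q|$ is hit within $\ell^2$ steps by at least $\beta^\theta|Q|$ of the frogs of $Q$. This event depends only on the frogs of $Q$.

\begin{lem}\label{l:exp}
There is $\bar\beta=\bar\beta(d)\in(0,1/2)$, with $\bar\beta^{\,\theta}\ge2^d\bar\beta$, such that for all $\ell\ge C$ and $\beta\in[\ell^{-d},\bar\beta]$, a box $Q$ of side $\ell$ satisfies
\[
\pp(Q\text{ is not $\beta$-expanding})\le\exp(-\beta^\theta|Q|).
\]
\end{lem}

\begin{proof}
It suffices to consider sets $Z$ of size $b=\lceil\beta|Q|\rceil\le2\beta|Q|$. By \eqref{lclt}, a frog of $Q$ spends on average at least $cb\ell^{2-d}$ of its first $\ell^2$ steps in $Z$. From any starting point, the mean time spent in $Z$ up to step $\ell^2$ is at most
\[
1+\sum_{i=1}^{\ell^2}\min\{1,Cbi^{-d/2}\}\le1+\sum_{i=1}^{\ell^2}(Cbi^{-d/2})^{1/d}\le Cb^{1/d}\ell .
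\]
By the strong Markov property, the frog hits $Z$ within $\ell^2$ steps with probability at least the ratio of these two bounds, which is at least $c\beta^{1-1/d}$.

There are at most $(3^de/\beta)^{b}$ choices of $Z$. By \eqref{chern} with $\lambda=1$, the probability in the lemma is at most
\[
\exp\Big(\big[C\beta\log(1/\beta)+\beta^\theta-c\beta^{1-1/d}\big]\,|Q|\Big).
\]
Since $1-1/d<\theta<1$, the bracket is at most $-\beta^\theta$ for small $\beta$.
\end{proof}

For $\beta\in(0,1]$ and a box $Q$, define the quantile
\[
\Phi_\beta(Q)=\min\big\{u:\ |\{x\in Q:\T(x,y)\le u\}|\ge\beta|Q|\big\},
\]
which is nondecreasing in $\beta$. Suppose that $Q$ has side $\ell$ and is $\beta$-expanding. Take $Z=\{z\in Q':\T(z,y)\le\Phi_{\beta'}(Q')\}$ and use $\T(x,y)\le t(x,z)+\T(z,y)$. This gives
\begin{equation}\label{quant}
\Phi_{\beta^\theta}(Q)\le\Phi_{\beta'}(Q')+\ell^2\qquad\text{for every box $Q'\subset Q^*$ with $\beta'|Q'|\ge\beta|Q|$.}
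\end{equation}
We set $\delta=\bar\beta^{\,\theta}$ and $\Phi=\Phi_\delta$.

\subsection{Good and bad boxes}

Fix $\e\in(0,1/(4d))$. We work with the boxes whose side lies between $r$ and
\[
L=[\sqrt n/\omega]_2 .
\]
Here $r$ is a power of two that is sufficiently large in terms of $d$ and $\e$, and does not depend on $n$. Boxes of side $r$ are called \emph{cells}.

A cell $Q$ is \emph{good} if $\T(x,z)\le3Ar$ for all $x,z\in Q^*$. A larger box is \emph{good} if it is $\bar\beta$-expanding. All other boxes are \emph{bad}. Every good box $Q$ of side $\ell$ satisfies
\begin{equation}\label{good}
\Phi(Q)\le\Phi(Q')+\ell^2\qquad\text{for every box $Q'\subset Q^*$ of side at least $\ell/2$.}
\end{equation}
For $\ell>r$ this is \eqref{quant}, because $2^{-d}\delta\ge\bar\beta$. For a cell it holds because $\T(\cdot,y)$ varies by at most $3Ar\le r^2$ on $Q^*$.

Let $\kD$ be the union of the bad boxes. It is the disjoint union of the maximal ones, with respect to inclusion. Write $\|Q\|=|Q|/r^d$ for the number of cells in $Q$. For a finite set $\Gamma$ of cells, let $V(\Gamma)$ be the sum of $\|Q\|$ over the maximal bad boxes $Q$ that contain a cell of $\Gamma$.

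\begin{lem}\label{l:vol}
There is $c_2=c_2(d)>0$ such that, with $q=\exp(-c_2r^\alpha)$, for all $\Gamma$ and $a\ge0$,
\[
\pp(V(\Gamma)\ge a)\le q^a\,e^{2q|\Gamma|}.
\]
\end{lem}

\begin{proof}
Let $\kQ$ be a finite family of disjoint boxes and $\|\kQ\|=\sum_{Q\in\kQ}\|Q\|$. We claim that, for a suitable $c_2$,
\[
\pp(\text{all boxes of $\kQ$ are bad})\le q^{2\|\kQ\|}.
\]
Suppose first that the boxes of side larger than $r$ account for at least half of $\|\kQ\|$. Their states are independent, and Lemma~\ref{l:exp} gives the bound $\exp(-\delta r^d\|\kQ\|/2)$. Otherwise, at least $\|\kQ\|/2$ members of $\kQ$ are cells. The state of a cell depends only on the frogs within distance $(3A+1)r$ of it, so we can select $c\|\kQ\|$ of these cells with independent states. By \eqref{tail} and a union bound, each is bad with probability at most $\exp(-cr^\alpha)$. This proves the claim.

Now sum over all disjoint families $\kQ$ of boxes that contain a cell of $\Gamma$. There are at most $|\Gamma|$ such boxes of each side, so
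\[
\E\,q^{-V(\Gamma)}\le\sum_{\kQ}q^{\|\kQ\|}\le\prod_Q\big(1+q^{\|Q\|}\big)\le\exp\Big(|\Gamma|\sum_{j\ge0}q^{2^{jd}}\Big)\le e^{2q|\Gamma|}.
\]
Markov's inequality completes the proof.
\end{proof}

At the top scale we can ask that all boxes expand, even at very low densities. Define
\[
\beta_0=\frac{m}{(3\rho)^d},\qquad\beta_{j+1}=\min\{\beta_j^\theta,\bar\beta\},
\]
and let $J$ be the first index with $\beta_J=\bar\beta$. We have
\[
\beta_0\le\frac1{\log n},\qquad\beta_0L^d\ge c\,\omega^{-1-3d/2}\,\fs(n)\ge1 .
\]
In particular $\beta_0\ge n^{-d}$, so that $J\le C\omega$. Let $\kG$ be the event that every box of side $L$ meeting $\Lambda(2n)$ is $\beta_j$-expanding for all $0\le j\le J$. Since
\[
\beta_j^\theta L^d\ge\beta_0^{-1/(2d)}\beta_0L^d\ge c\,(\log n)^{1/(2d)}\,\omega^{-1-3d/2}\,\fs(n),
\]
Lemma~\ref{l:exp} shows that $\kG^c$ is negligible.

We record two consequences of \eqref{good} on $\kG$. First, all boxes of side $L$ meeting $\Lambda(2n)$ are good. Moving from one to the next gives
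\begin{equation}\label{horiz}
|\Phi(Q_L(x))-\Phi(Q_L(z))|\le L|x-z|_\infty+L^2\qquad\text{for }x,z\in\Lambda(2n).
\end{equation}
Second, for $x\in\Lambda(2n)$ define a scale $\ell(x)$ and a value $f(x)$ as follows.
\begin{itemize}
\item If $x\notin\kD$, put $\ell(x)=r$ and $f(x)=\T(x,y)$.
\item If $x\in\kD$, let $\ell(x)$ be twice the side of the maximal bad box containing $x$, and put $f(x)=\Phi(Q_{\ell(x)}(x))$.
\end{itemize}
Then $\ell(x)\le L$, and $Q_\ell(x)$ is good whenever $\ell(x)\le\ell\le L$. Applying \eqref{good} in both directions gives $|\Phi(Q_{\ell/2}(x))-\Phi(Q_\ell(x))|\le\ell^2$ for $\ell(x)<\ell\le L$. Also $|f(x)-\Phi(Q_{\ell(x)}(x))|\le r^2$. Summing the geometric series,
\begin{equation}\label{vert}
|f(x)-\Phi(Q_\ell(x))|\le3\ell^2\qquad\text{for }\ell(x)\le\ell\le L .
\end{equation}

\subsection{Key estimates and proof of Proposition~\ref{p:bulk}}

\begin{lem}\label{l:leave}
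The event that $\kD$ contains a connected set $U\ni0$ with $|U|\ge k$ is negligible.
\end{lem}

\begin{lem}\label{l:cross}
Outside a negligible event, $\Phi(Q_L(x))\le\Phi(Q_L(y))+(\mu+C\e)n$ for all $x\in\Lambda(2\e n)$.
\end{lem}

\begin{lem}\label{l:target}
On $\kG$ we have $\Phi(Q_L(y))\le\tau+o(n)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p:bulk} assuming Lemmas~\ref{l:leave}--\ref{l:target}]
We work on $\kG$ and outside the two negligible events. Any set $U$ as in the proposition contains a site $x\notin\kD$. By \eqref{vert} and the last two lemmas,
\[
\T(x,y)=f(x)\le\Phi(Q_L(x))+3L^2\le\tau+(\mu+C\e)n+o(n).\qedhere
\]
\end{proof}

\subsection{Leaving the bad set: Proof of Lemma~\ref{l:leave}}

Put $j=\lceil k/r^d\rceil$. If $U$ exists, the cells that meet it form a connected family of at least $j$ cells, all contained in $\kD$. Hence there is a connected family $\Gamma\ni Q_r(0)$ of exactly $j$ cells with $V(\Gamma)\ge j$. By Lemma~\ref{l:vol}, this has probability at most $\big((2d)^2qe^{2q}\big)^j\le e^{-j}$, as $r$ is large. Since $r$ is fixed, $j/\fs(n)\to\infty$.\qed

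\subsection{Crossing the bulk: Proof of Lemma~\ref{l:cross}}

Fix $x\in\Lambda(2\e n)$, so that $cn\le|y-x|_\infty\le\frac32n$. Put $I=\lceil|y-x|_\infty/r\rceil\le2n/r$. For a shift $w\in\R^d$ with $|w|\le n/2$, consider the sites
\[
x_i=\Big\lfloor x+w+\frac iI(y-x)\Big\rfloor\in\Lambda(2n),\qquad0\le i\le I .
\]
They satisfy $|x_{i+1}-x_i|_\infty\le r$. Let $\Gamma$ be the set of their cells, and define
\[
X_i=\T(x_i,x_{i+1})\wedge3Ar,\qquad Y_w=\sum_{i=0}^{I-1}X_i+56\,r^2\,V(\Gamma).
\]

\medskip
\noindent\underline{Step 1} (Passing the bad boxes). We show that on $\kG$,
\begin{equation}\label{route}
f(x_0)-f(x_I)\le Y_w .
\end{equation}
There are three kinds of steps from $x_i$ to $x_{i+1}$.
\begin{itemize}
\item Neither site is in $\kD$. Then the cell of $x_i$ is good, so
\[
f(x_i)-f(x_{i+1})\le\T(x_i,x_{i+1})=X_i .
\]
\item Both sites are in the same maximal bad box. Then $f(x_i)=f(x_{i+1})$.
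\item Otherwise, put $\ell=\max\{\ell(x_i),\ell(x_{i+1})\}$. The step enters or leaves a maximal bad box $Q$ of side $\ell/2$. The boxes $Q_\ell(x_i)$ and $Q_\ell(x_{i+1})$ are good, and they are equal or adjacent. By \eqref{good} and \eqref{vert},
\[
f(x_i)-f(x_{i+1})\le7\ell^2\le28\,r^2\|Q\| .
\]
\end{itemize}
Each coordinate of $x_i$ is monotone in $i$, so a box is entered at most once and left at most once. Summing over $i$ proves \eqref{route}. Combining it with \eqref{horiz} and \eqref{vert}, we obtain on $\kG$
\begin{equation}\label{route2}
\Phi(Q_L(x))-\Phi(Q_L(y))\le Y_w+2L|w|+CL^2 .
\end{equation}

\medskip
\noindent\underline{Step 2} (One route). By \eqref{shape} and bounded convergence, for large $r$ we have
\[
\E[\T(0,z)\wedge3Ar]\le\mu(z)+\e r\qquad\text{for all }z\in\Lambda(r).
\]
Since $\mu(x_{i+1}-x_i)\le\mu(y-x)/I+C$, and we may assume $r\ge1/\e$, it follows that
\[
\sum_i\E X_i\le\mu(y-x)+I(C+\e r)\le(\mu+C\e)n .
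\]
The variable $X_i$ lies in $[0,3Ar]$ and depends only on the frogs of $\Lambda(x_i,3Ar)$. Moreover $|x_i-x_j|_\infty\ge|i-j|r/2-1$. So the $X_i$ with $i$ in one residue class modulo $13A$ are independent. Hoeffding's inequality, applied to each class, shows that $\pp(\sum_i(X_i-\E X_i)>\e n)$ is exponentially small in $n$.

For large $r$ we also have $q\le\e/(4r^2)\le1/e$. As $|\Gamma|\le n$, Lemma~\ref{l:vol} gives
\[
\pp\big(r^2V(\Gamma)\ge\e n\big)\le\exp(2qn-\e n/r^2)\le\exp(-\e n/(2r^2)).
\]
Hence there is $c_\e>0$, independent of $n$, $x$ and $w$, such that
\begin{equation}\label{one}
\pp\big(Y_w>(\mu+C\e)n\big)\le e^{-c_\e n}.
\end{equation}

\medskip
\noindent\underline{Step 3} (Many routes). The variable $V(\Gamma)$ is determined by the states of the boxes containing the sites $x_i$. Thus $Y_w$ depends only on the frogs of $\bigcup_i\Lambda(x_i,L)$. Choose a unit vector $\mathbf e$ orthogonal to $y-x$, and take $w=3djL\,\mathbf e$ for $j=1,\dots,\lfloor\omega\rfloor$. The corresponding sets of frogs are disjoint, so the variables $Y_w$ are independent. By \eqref{one}, one of them is at most $(\mu+C\e)n$, except with probability $e^{-c_\e\lfloor\omega\rfloor n}$.

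For these shifts, the error term in \eqref{route2} is at most $C\omega L^2=o(n)$. A union bound over $x$ completes the proof.\qed

\subsection{Expanding from the target: Proof of Lemma~\ref{l:target}}

We may assume $\tau<\infty$. At least $m$ sites $z\in\Lambda(y,\rho)$ satisfy $\T(z,y)\le t(z,y)\le\tau$. The set $\Lambda(y,\rho)$ meets at most $(3\rho/L)^d$ boxes of side $L$. So one of these boxes, say $Q$, contains at least $m(L/3\rho)^d=\beta_0|Q|$ such sites. In other words, $\Phi_{\beta_0}(Q)\le\tau$.

Apply \eqref{quant} with $Q'=Q$ and $\beta'=\beta=\beta_j$, for $j=0,\dots,J$ in turn. Since $\beta_{j+1}\le\beta_j^\theta$ and $\beta_J^\theta=\delta$, this gives $\Phi(Q)\le\tau+(J+1)L^2$. Finally, by \eqref{horiz},
\[
\Phi(Q_L(y))\le\tau+(J+2)L^2+L\rho\le\tau+\frac{Cn}{\sqrt\omega}.
\]
This proves the lemma, and with it Theorem~\ref{main}.\qed

\end{document}
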